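# The exact renormalisation threshold of the fractional $\Phi^3_d$ model near criticality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the BPHZ counterterms of the stochastic heat equation with fractional Laplacian of order $\rho$, quadratic nonlinearity, and space-time white noise mollified on scale $\varepsilon$, as $\delta=3\rho-d$ decreases to $0$. For every $d\le5$, with the heat kernel cut off by a unit mass, we show that the most singular term ceases to describe the counterterms at $\varepsilon^\delta\sim c_d\delta$. The constant $c_d$ is explicit. It combines the sharp Sobolev constant with the one-loop coefficient of the running coupling. Beyond this threshold we determine the sign and the exact exponential rate of the constant counterterm. This sharpens a theorem of Berglund and Bruned, whose threshold is $\varepsilon^\delta\asymp\delta^3$, and provides a matching lower bound.

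## 1 Introduction

Locally subcritical singular SPDEs can be renormalised systematically, by regularity structures [16, 7, 9, 6] or by flow equations [11]. These theories do not track how their constants depend on the distance to criticality. A simple test case is

$$\partial_tu+(-\Delta)^{\rho/2}u=u^2+\xi, \tag{1.1}$$

which is locally subcritical for $\rho>\rho_c=d/3$ [3]. When the noise is mollified on scale $\varepsilon$, this equation requires a counterterm $C_0+C_1u$. The number of diagrams in this counterterm diverges as $\rho\searrow\rho_c$.

Put $\delta=3(\rho-\rho_c)$, $\theta=\varepsilon^\delta$ and $N=2\rho/\delta$. The main theorem of Berglund and Bruned [1] involves a threshold of order $\theta\asymp\delta^3$. Well below it, $C_0$ is equivalent to its most singular term. Above it, $|C_0|$ is bounded by $(C/\delta)^{3N}$, up to a factor logarithmic in $\varepsilon$. Lower bounds are left open in [1], because renormalised diagrams have both signs. To our knowledge these are the best published estimates. Related work describes the counterterms of $\Phi^4$ theory just below dimension four [2], and controls renormalised expansions for the critical Anderson model [14].

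We show that the transition takes place at $\theta\sim c_d\delta$, and that beyond it

$$-C_0=\Big(\frac{e^{-\sigma\theta}+o(1)}{c_d\,\delta}\Big)^N,$$

with explicit constants $c_d$ and $\sigma$. On a logarithmic scale, both the threshold and the size of $C_0$ are thus the cube roots of the quantities in [1].

The mechanism is familiar from quantum field theory. Lipatov [20] predicted that large orders of perturbation theory are governed by a classical solution; see [17] for Langevin dynamics. Factorial bounds for $\Phi^4_4$ are due to de Calan and Rivasseau [8]. Magnen and Rivasseau [22] established Lipatov's rate for $\Phi^4_3$, and an upper bound of this type for $\Phi^4_4$ was proved in [21]; see also [10].

We borrow from [22, 21] the distinction between concentrated and dispersed configurations. We also use the multiscale power counting of [12], and the expansion in running couplings of [15]. Our flow in the mass is of Callan–Symanzik type. The fact that a shift of a cubic field is a change of mass is classical; see [23] for a recent use. Three further difficulties arise here: the estimates must be uniform in $\delta$, time itself is renormalised, and cancellations must be excluded at one prescribed order.

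Section 2 states the result. Section 3 expresses both counterterms through one effective coupling. Section 4 treats the deterministic equation, and Section 5 deduces sharp bounds on sums of diagrams without divergent subdiagrams. These subdiagrams are resummed in Section 6. Section 7 excludes cancellations, and Section 8 completes the proof.

## 2 Model and results

Let $1\le d\le5$ and $\mathcal L=(-\Delta)^{\rho/2}$. For $z=(t,x)$ we write

$$|z|=\max(|t|^{1/\rho},|x|),\qquad D=d+\rho,\qquad \alpha=\tfrac12(d-\rho),\qquad \check f(z)=f(-z).$$

The heat kernel $P$ of $\mathcal L$ satisfies $P(z)\asymp t_+|z|^{-D}$ [4]. The mollifier $\varrho$ is smooth, non-negative, even in $x$, supported in $|z|\le1$, and has integral $1$. We set $\varrho^\varepsilon(z)=\varepsilon^{-D}\varrho(\varepsilon^{-\rho}t,\varepsilon^{-1}x)$, $\xi^\varepsilon=\varrho^\varepsilon*\xi$ and $R_\varepsilon=\varrho^\varepsilon*\check\varrho^\varepsilon$.

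BPHZ constants are defined once $P$ has been cut off at large scales. In [1] this is done by an unspecified compactly supported truncation. For fixed $\rho$, changing the cut-off is a finite renormalisation, and we do not revisit the convergence of solutions. Finite terms also grow as $\delta\to0$, however, so an exact constant must refer to a specified cut-off. We use $K=e^{-t}P$, which corresponds to

$$(\partial_t+1+\mathcal L)u=u^2+C_0+C_1u+\xi^\varepsilon .$$

Then $u-\frac12$ solves (1.1) with counterterm $(C_0+\frac12C_1-\frac14)+C_1u$. The correction $\frac12C_1-\frac14$ is negligible in all estimates below.

To define the constants, introduce a coupling $g$ and put $\lambda=g^2$. For a constant $h$, let $u$ be the formal solution of

$$u=h+K*(F+\xi^\varepsilon),\qquad F=gu^2+C_0+C_1u .$$

Its expansion runs over binary trees. A tree with $2n$ noises has degree $n\delta-2\rho$ if it has no leaf $h$, and degree $n\delta-\rho$ if it has one. These are the full and almost full trees of [1]. The BPHZ prescription centres the renormalised trees of non-positive degree. Summed over trees, it says that $gC_0$ and $C_1$ are the polynomials in $\lambda$, of degrees at most $N$ and $N/2$, such that

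$$[g\,\mathbb EF]_{\le N}=0,\qquad[\partial_h\mathbb EF]_{\le N/2}=0\qquad\text{at }h=0. \tag{2.1}$$

Here $[\cdot]_{\le k}$ denotes truncation in powers of $\lambda$. At the end we set $g=1$. The first-order terms are asymptotic to $A_0\varepsilon^{-(d-\rho)}$ and $\bar A_0\varepsilon^{-(d-2\rho)}$, where

$$A_0=-\|P*\varrho\|_2^2,\qquad \bar A_0=-4\int P\,(R_1*P*\check P).$$

At $\rho=\rho_c$, the function $Q(x)=2^\rho\frac{\Gamma(2\rho)}{\Gamma(\rho)}(1+|x|^2)^{-\rho}$ solves $\mathcal LQ=Q^2$. Define

$$S=\frac13\int Q^3,\qquad\beta=\frac{4|\mathbb S^{d-1}|}{(2\pi)^d},\qquad\sigma=\frac{S\beta}{2\rho_c}=\frac{\Gamma(1+2d/3)^3}{2\,d!\,\Gamma(1+d/3)^3},\qquad c_d=\frac{\sigma e^{1-\sigma}}\beta .$$

| $d$ | 1 | 2 | 3 | 4 | 5 |
|---|---|---|---|---|---|
| $\sigma$ | 0.517 | 0.574 | $2/3$ | 0.797 | 0.972 |
| $c_d$ | 0.658 | 1.380 | $\pi^2e^{1/3}/3$ | 19.27 | 92.98 |

We will use that $\frac12<\sigma<0.98$.

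**Theorem 2.1 (Main result).** *Let $1\le d\le5$ and $\eta\in(0,1)$. Put $\theta=\varepsilon^\delta$ and $\theta_c=c_d\delta$. There are $\delta_0,M>0$ such that the following holds for $0<\delta<\delta_0$.*

*(a) If $\theta\le(1-\eta)\theta_c$, then*
$$\Big|\frac{C_0}{A_0\varepsilon^{-(d-\rho)}}-1\Big|\le M\theta .$$

*(b) If $(1+\eta)\theta_c\le\theta\le1-\eta$, then*
$$\Big((1-\eta)\frac{e^{-\sigma\theta}}{\theta_c}\Big)^N\le-C_0\le\Big((1+\eta)\frac{e^{-\sigma\theta}}{\theta_c}\Big)^N .$$
*The upper bound holds for $|C_0|$ whenever $\theta_c\le\theta\le1$.*

*(c) If $\theta\le(1-\eta)\delta/\beta$, then*
$$\Big|\frac{C_1}{\bar A_0\varepsilon^{-(d-2\rho)}}-1\Big|\le M\theta .$$
*If $\delta/\beta\le\theta\le1$, then $|C_1|\le((1+\eta)\beta/\delta)^{N/2}$.*

**Remark 2.2.** Since $\varepsilon^{-(d-\rho)}=\theta^{1-N}$, the ratio in (a) is exponentially large in $N$ throughout regime (b). Moreover $c_d<1/\beta$. Hence $\theta_c$ is the exact threshold for the whole counterterm $C_0+C_1u$. For $d=3$ it reads $\varepsilon^{3(\rho-1)}\sim\pi^2e^{1/3}(\rho-1)$.

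**Remark 2.3.** We do not prove that the constant $1/\beta$ in (c) is optimal. Nor do we prove the lower bound in (b) when $\theta\to1$.

Below, $\delta$ is small, and $C,c$ denote positive constants independent of $\delta$ and $\varepsilon$.

## 3 Counterterms and the mass flow

### 3.1 An exact formula

For $m>0$, let $v_m$ be the stationary formal solution of $(\partial_t+\mathcal L+m)v=g(v^2-\mathbb Ev^2)+\xi^\varepsilon$, and put $U(m)=\lambda\,\mathbb Ev_m^2$. Define formal series $y=\sum y_n(\mu,\varepsilon)\lambda^n$ and $X=\sum X_n(\mu,\varepsilon)\lambda^n$ by

$$y=-2U'(\mu+y),\qquad X=-\partial_\mu y .$$

Scaling gives

$$X_n(\mu,\varepsilon)=\mu^{-2n/N}X_n(1,\varepsilon\mu^{1/\rho}),\qquad y_n(\mu,\varepsilon)=\mu^{1-2n/N}y_n(1,\varepsilon\mu^{1/\rho}). \tag{3.1}$$

**Proposition 3.1.** *One has $y_n(\mu)=\int_\mu^\infty X_n$, and*
$$C_1=-\sum_{n\le N/2}y_n(1),\qquad C_0=\frac{C_1^2}4-\frac12\sum_{n\le N}\int_1^\infty y_n(\mu)\,d\mu . \tag{3.2}$$

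*Proof.* Let $a=\mathbb Eu=h+\mathbb EF$. Then $u-a=v_m$ with $m=1-C_1-2ga$, and
$$g\mathbb EF=(ga)^2+U(m)+gC_0+C_1ga .$$
By (2.1), at $h=0$ we have $[ga]_{\le N}=0$ and $[\partial_ha]_{\le N/2}=1$. Therefore
$$gC_0=-[U(1-C_1)]_{\le N},\qquad C_1=[2U'(1-C_1)]_{\le N/2}.$$
The second identity gives $C_1=-[y(1)]_{\le N/2}$.

The series $y(\mu)$ is a critical point of $y\mapsto U(\mu+y)+y^2/4$. The critical value $\Psi(\mu)$ thus satisfies $\Psi'=-y/2$. For the same reason, $U(1-C_1)+C_1^2/4-\Psi(1)$ is divisible by $(y(1)+C_1)^2$, which has order greater than $N$. Hence $gC_0=C_1^2/4-[\Psi(1)]_{\le N}$. The coefficients of $y$ and $\Psi$ vanish as $\mu\to\infty$, by the bounds in the proof of Lemma 3.2 below. ∎

### 3.2 From expectations to skeleton diagrams

A *diagram* has $n$ numbered vertices. Each vertex carries a factor $g$ and three half-edges: one output and two ordered inputs. *Response edges* join an output to an input and form no oriented cycle. *Covariance edges* join two inputs. Sums over diagrams include the factor $1/n!$.

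The *legs* of a non-empty vertex set are its half-edges that are not joined inside the set. The set has *type* $(a,b)$ if it has $a$ output legs and $b$ input legs. Acyclicity implies $a\ge1$.

Wick's formula expands the moments of $v_m$ in diagrams. Response edges carry $K_m=e^{-mt}P$, and covariance edges carry $R_\varepsilon*K_m*\check K_m$. The centring removes subdiagrams of type $(1,0)$. Let $\Sigma$ and $\Pi$ be the sums of the connected bridgeless diagrams of types $(1,1)$ and $(2,0)$, with ordered legs. We view them as functions of the difference between the positions of the legs.

The operator $-2g\partial_m$ inserts on each edge a vertex with a free input. Applied to $g\mathbb Ev_m^2$, it gives $\int\Sigma=-2U'(m)$. Thus $y(\mu)=\int\Sigma$ when $m=\mu+y(\mu)$, and we parametrise all kernels by $\mu$. The dressed edges are

$$G=\Big(\partial_t+\mathcal L+\mu+\int\Sigma-\Sigma*\Big)^{-1},\qquad H=G*(R_\varepsilon+\Pi)*\check G . \tag{3.3}$$

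At one loop, $\Sigma=4\lambda GH$ and $\Pi=2\lambda H^2$.

A *skeleton* is a diagram of type $(1,2)$ or $(2,1)$ in which every vertex set has at least three legs. Its edges carry $G$ and $H$. A skeleton with $j$ loops has $2j+1$ vertices and $3j$ edges. If $j\ge1$, its legs lie at distinct vertices. We use the following sums.

- $g\mathfrak m$ is the sum of all skeletons of type $(1,2)$, symmetrised in the input legs. It is a measure on the three leg positions modulo translations. The single vertex contributes a unit point mass $\mathfrak m_0$ to $\mathfrak m$.
- $\mathcal V(z)$ is the density, under $\mathfrak m-\mathfrak m_0$, of the output position relative to the first input. We put $V=1+\int\mathcal V$.
- $2g\mathcal W(z)$ is the sum of all skeletons of type $(2,1)$, with ordered outputs at relative position $z$.

The insertion rule gives $-\partial_m(\Sigma,\Pi)=(\mathcal V,\mathcal W)$, and hence $d\mu/dm=V$. Consequently

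$$(\Sigma,\Pi)_\mu=(\Sigma,\Pi)_{\nu_0}+\int_\mu^{\nu_0}(\mathcal V,\mathcal W)_\nu\,\frac{d\nu}{V_\nu},\qquad X(\mu)=1-\frac1{V_\mu}. \tag{3.4}$$

We start this flow at $\nu_0=B\varepsilon^{-\rho}$, where $B$ is a large constant.

**Lemma 3.2.** *For $\varepsilon=1$ and $\mu\ge B$, the coefficients of $\lambda^j$ satisfy*
$$|y_j|+\mu|X_j|\le\mu b_j,\qquad|\Sigma_j|\le\mu^2b_je^{-2t}P,\qquad|\Pi_j|\le b_je^{-2|t|}(1+|z|)^{-D},$$
*where $b_j=(Cj/\mu^4)^j$ and $C$ is independent of $B$.*

*Proof.* First fix a complex $m$ with $|m-\mu|\le\mu/2$. The function $f=e^{-2|t|}(1+|z|)^{-D}$ satisfies $|K_m|*f\le Cf/\mu$. A covariance edge is therefore bounded by $Cf/\mu^2$.

For $\Sigma$, keep the response path from the input to the output. For $\Pi$, keep one covariance edge between the two response trees, and the paths from it to the outputs. Bound the other covariance edges by their suprema, and integrate the other response edges. There are at most $(Cj)^j$ diagrams after division by $n!$. This gives the stated bounds on $\Sigma_j$, $\int\Sigma_j$ and $\Pi_j$ at fixed $m$.

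Now truncate the series at order $j$. For $|\lambda|\le c\mu^4/j$, the equation $y=\int\Sigma|_{m=\mu+y}$ is a contraction on $|y|\le\mu/8$, also for nearby complex $\mu$. Cauchy's estimates conclude the proof. ∎

### 3.3 Forests of tight subdiagrams

Let $\chi_i(z)=(1-|\log_2|z|-i|)_+$, so that $\sum_{i\in\mathbb Z}\chi_i=1$. Inserting this partition of unity gives each edge $e$ a *label* $i_e$. For a vertex $v$ put $i_v=\min_{e\ni v}i_e$.

For vertex sets $A$ of type $(1,2)$ with $|A|>1$, we define two notions by induction on $|A|$. The *size* of $A$ is $(\sum_e2^{i_e/3})^3$. The sum runs over the edges inside $A$ that lie in no smaller tight subset of $A$. A proper subset $A$ is *tight* if its size is at most $c_02^{i_e}$ for every edge $e$ leaving it. Here $c_0$ is a small constant. A single vertex has size $0$.

Sets with three legs are connected. It follows that the edge with the largest label in $A$ is counted in its size, and that tight sets are nested or disjoint. Since $|z|^{1/3}$ satisfies the triangle inequality, induction shows that the diameter of $A$ is at most $C$ times its size.

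A labelled skeleton without tight sets is *reduced*. Every labelled skeleton arises uniquely from a reduced one by inserting, at each vertex $v$, a skeleton of type $(1,2)$ and of size at most $c_02^{i_v}$. If $\mathfrak m$ also records the size, this decomposition reads

$$\mathfrak m=\mathfrak m_0+\sum_{j\ge1}s_j\lambda^j\mathcal R_j[G,H,\mathfrak m],\qquad\mathcal W=\sum_{j\ge1}s_j\lambda^j\mathcal R'_j[G,H,\mathfrak m], \tag{3.5}$$

with all $s_j=1$. Here $\mathcal R_j$ and $\mathcal R_j'$ are sums over reduced skeletons with $j$ loops.

We will also consider the closed system (3.3)–(3.5) with other *weights* $s_j(\nu)$. We always take $s_1=1$ and only finitely many non-zero weights. The $j$-th coefficient of the data at $\nu_0$ is multiplied by $s_j(\nu_0)$. If $s_j=1$ for $j\le n$, the formal solution is exact up to order $\lambda^n$.

## 4 The deterministic equation

In this section $\rho=\rho_c$, so that $D=4\rho$. Convolution with $I(z)=|z|^{-d}$ is then bounded from $L^2(\mathbb R^{1+d})$ to $L^4$, and $P\le CI$. We use Lieb's sharp inequality [19] in the two equivalent forms

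$$\langle u,\mathcal Lu\rangle\ge\|Q\|_3\|u\|_3^2,\qquad\|\mathcal L^{-1}f\|_3\le\|f\|_{3/2}/\|Q\|_3 .$$

The next lemma identifies $S$ as the least action $\frac12\|h\|_2^2$ of a force that causes blow-up. Its proof uses the potential well of [24] and the time reversal of [13].

**Lemma 4.1.** *(a) If $r^2<2S$, there are $\tau_0,C>0$ with the following property. For all $h,f\ge0$ with $\|h\|_2\le r$ and $\|f\|_4\le\tau_0$, the equation*
$$u=(P+\tau_0I)*u^2+P*h+f$$
*has a solution $u\ge0$ with $\|u\|_4\le C$.*

*(b) If $r^2>2S$, there are a compact set $\Omega$, disjoint boxes $B_1,\dots,B_k$, and $h\in\mathbb R_+^k$ with $|h|<r$, with the following property. Put $\phi_a(z)=|B_a|^{1/2}\inf_{B_a}P(z-\cdot)$. Then the minimal non-negative solution of*
$$u=P*(1_\Omega u^2)+\sum_ah_a\phi_a$$
*satisfies $\int_\Omega u^2=\infty$.*

*Proof.* (a) We first prove an a priori bound for solutions $u\in L^4$ of $u=P*(u^2+h)$. For such solutions, $\partial_tu$ and $\mathcal Lu$ lie in $L^2$. The energy $E(u)=\frac12\langle u,\mathcal Lu\rangle-\frac13\int u^3$ has derivative $\langle\partial_tu,h-\partial_tu\rangle$. Hence, for small $c$,
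$$E(u(t))+c\int_{-\infty}^t\|\partial_tu\|_2^2\le\frac{r^2}{4(1-c)}<\frac S2 .$$
By Lieb's inequality, $E\ge\frac12\|Q\|_3x^2-\frac13x^3$ with $x=\|u\|_3$. The maximum of this function is $S/2$, attained at $x=\|Q\|_3$. By continuity, $\|u(t)\|_3\le(1-c)\|Q\|_3$ for all $t$. Also, $F=\mathcal Lu-u^2=h-\partial_tu$ is bounded in $L^2$.

We claim that $\|u(t)\|_4^4\le C\|F(t)\|_2^2$. By scaling we may assume $\|F(t)\|_2=1$. Write $u=(1+\mathcal L)^{-1}(u^2+u+F)$. The operator $v\mapsto(1+\mathcal L)^{-1}(uv)$ has norm at most $1-c$ on $L^3$, and is bounded on $L^6$. By interpolation it is a strict contraction on $L^p$ for some fixed $p>3$. Thus $\|u(t)\|_p\le C$. Iterating the improvement $1/p\mapsto2/p-1/3$ proves the claim. Integrating in time, we get $\|u\|_4\le C$.

Split time into boundedly many intervals on which $\|u\|_4$ is small. This shows that $v\mapsto v-2P*(uv)$ has a bounded, positivity-preserving inverse on $L^4$. Small perturbations of the equation can therefore be solved by contraction. Continuation from $h=0$ gives existence, and one more perturbation adds the terms $\tau_0I*u^2$ and $f$.

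(b) Let $\psi$ solve $\partial_t\psi=-\mathcal L\psi+\psi^2$, starting from the supersolution $(1-\tau)Q$. It decreases to a solution of $\psi=\mathcal L^{-1}\psi^2$. This limit is at most $(1-\tau)^{2^k}Q$ for every $k$, so it vanishes.

Consider a path in three pieces:

1. from $0$ to $\psi(T)$, linearly in unit time;
2. from $\psi(T)$ to $(1-\tau)Q$, along $\psi$ run backwards;
3. from $(1-\tau)Q$ to $(1+\tau)Q$, linearly in time $2\tau$.

The force $h=\partial_tu+\mathcal Lu-u^2$ is non-negative on each piece. The second piece contributes $4\int\|\partial_t\psi\|_2^2\le2S$ to $\|h\|_2^2$. The third contributes $O(\tau)$. The first contributes an arbitrarily small amount for suitable large $T$.

Afterwards we set $h=0$. The minimal solution then stays above $(1+\tau)Q$. Iterating $\mathcal L^{-1}(aQ)^2=a^2Q$ shows that it tends to $\infty$ locally uniformly. Thus the integral of $u^2$ over $[T'-2,T'-1]\times\{|x|\le1\}$ is as large as we wish for some $T'$. By monotone convergence, this persists when we restrict to a large $\Omega$ and replace $P*h$ by a lower Riemann sum.

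On $[T',T'+1]$, the function $m(t)=\inf_{|x|\le1}u(t,x)$ then satisfies $m(t)\ge m_0+c\int_{T'}^tm^2$ with $m_0$ large. It becomes infinite before time $T'+\frac12$. ∎

## 5 Bounds on reduced diagrams

For $|\arg Z|\le\pi/15$ and $\nu\ge0$ define

$$G^Z_\nu(z)=Z^{-1}e^{-\nu t/Z}P(t/Z,x),\qquad H^Z_\nu=Z\,R_\varepsilon*G_\nu^Z*\check G^Z_\nu .$$

For real $Z$, these are the free kernels after a change of the unit of time.

### 5.1 The upper bound

Give inputs the *dimension* $\alpha$, and outputs the dimension $D/2$. One output and two inputs have total dimension $D-\delta/2$. Any other family of $k\ge3$ half-edges containing an output has total dimension at least $D+ck$.

Let $\deg$ be the total dimension of the legs of a skeleton, minus $D$. It equals $-\delta/2$ for type $(1,2)$ and $\rho-\delta/2$ for type $(2,1)$. We *mark* the two vertices whose relative position $z$ is the argument of $\mathcal V$ or $\mathcal W$. Let $i^*$ be the largest label. Let $i_*$ be the least $i$ such that edges with labels at most $i$ connect the marked vertices.

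**Proposition 5.1.** *Given $\eta,M>0$, there are $\tau,C>0$ such that the following holds for $\delta\le\tau$. Let $0\le p_i\le M$. Let*
$$0\le k_i^G\le M2^{-di},\qquad 0\le k_i^H\le M2^{-2\alpha i}$$
*be supported in $2^{i-2}\le|z|\le2^{i+2}$. Assume that for each interval $\mathcal I$ of length $1/\tau$ there are $q,\zeta\in[1/M,M]$ such that*
$$\max_{\mathcal I}p_i\le q^{-3/2},\qquad\sum_{\mathcal I}k_i^G\le qG_0^\zeta+\tau|z|^{-d},\qquad\sum_{\mathcal I}k_i^H\le qH_0^\zeta+\tau|z|^{-2\alpha}. \tag{5.1}$$
*Give each reduced skeleton the weight $\prod_vp_{i_v}2^{-\delta i_v/2}\prod_ek_{i_e}(z_e)$. Then the total weight of those with $j$ loops and given $i_*,i^*$ has a density in $z$ bounded by*
$$Ce^{\eta j}\Big(\frac j{eS}\Big)^j\,|z|^{\deg-D}\Big(\frac{|z|}{2^{i_*}}\Big)^\rho\Big(\frac{|z|}{2^{i^*}}\Big)^{\rho/2}1_{|z|\le Cj^32^{i_*}} . \tag{5.2}$$

*Proof.* Let $n=2j+1$, and let $W(z)$ be the factor following $(j/eS)^j$ in (5.2).

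*Step 1: power counting.* Give the three legs the label $i^*$. At level $i<i^*$, consider the components of the graph formed by the vertices with $i_v\le i$ and the edges with $i_e\le i$. Call a half-edge *alive* if its label exceeds $i$. Let $\dim(A,i)$ be the total dimension of the alive half-edges of a component $A$. These include all legs of $A$.

Integrate the positions along a spanning tree $T$ that is minimal for the labels. The total number of pairs $(A,i)$ is $i^*+\sum_{e\in T}i_e-\sum_vi_v$. Hence the integral is at most

$$C^n2^{i^*\deg}\prod_{(A,i)}2^{D-\dim(A,i)}. \tag{5.3}$$

To obtain the density in $z$, omit the integration of a tree edge with label $i_*$ between the marked vertices. This costs $2^{-Di_*}$.

Call $(A,i)$ *marginal* if its alive half-edges are one output and two inputs. Since $A$ is not tight, we then have $\sum_{e\subset A}2^{(i_e-i)/3}\ge c$. An edge lies in exactly one component at each level $i\ge i_e$. So there are at most $Cn$ marginal pairs. Every other pair contributes at most $2^{-ck}$, where $k$ is the number of its alive half-edges.

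For $i\ge i_*$, the component containing the marked vertices has two marked legs and at least two more alive half-edges. Thus $\dim(A,i)-D\ge\deg+\alpha$, and we can extract a further factor $2^{-\deg-\rho/2}$ at each such level.

For $e=uv$ put $b_e=2i_e-i_u-i_v$, and let $b=\sum_eb_e$. Since $|z|\le Cn^32^{i_*}$, the density is at most $C^n2^{-cb}W(z)$. The labels are determined by $i^*$ and the differences $i_e-i_v$, and the number of diagrams divided by $n!$ is at most $C^nn^j$. This proves the proposition for bounded $n$. It also shows that we may assume $b\le K_1n$, for a large constant $K_1$.

*Step 2: concentration.* Consider the boxes of the grids $2^{\rho i}\mathbb Z\times2^i\mathbb Z^d$. Call two boxes adjacent if they touch and their levels $i$ differ by at most one. This defines a graph of bounded degree. Assign each vertex $v$ to the box of level $i_v$ containing it. The boxes at the two ends of an edge $e$ are joined by a path of length at most $C+b_e$.

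Choose successively small constants $\eta_1,\eta_2,\eta_3$. Call a box *heavy* if at least $\eta_2n$ vertices are assigned to it. The paths above have total length at most $(C+K_1)n$, and the harmonic series diverges. So there is $R\le R_0(\eta_3)$ such that at most $\eta_3n/R$ paths visit a box at distance exactly $R+1$ from the set of heavy boxes. Let $F$ be the set of vertices at distance greater than $R$ from the heavy boxes.

Suppose that $|F|\ge\eta_1n$. The set $F$ spans at least $\frac32|F|-\eta_3n-2$ edges, of which at most $|F|$ lie in $T$. Hence at least $\eta_1n/4$ edges outside $T$ join two vertices of $F$ and satisfy $b_e\le8K_1/\eta_1$.

The bound of Step 1 uses only $T$ and the labels of the half-edges. There are at most $C^nn!$ choices of $T$. Given $T$, the labels and the positions, pair the remaining half-edges one at a time. Each of the edges just found has at most $C(\eta_1)\eta_2n$ possible endpoints, instead of $3n$. These configurations therefore contribute at most
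$$C^nn^j\,(C(\eta_1)\eta_2)^{\eta_1n/4}\,W(z),$$
which is negligible for small $\eta_2$. We may thus assume $|F|\le\eta_1n$.

The $R$-neighbourhood of the heavy boxes has at most $1/\eta_2$ connected components. Each has diameter at most $R'=3R/\eta_2$. The unmarked vertices assigned to one component form a *block*. The blocks have $O(1+\eta_3n/R)$ legs in total.

*Step 3: one block.* Fix $r^2<2S$, close to $2S$. Rescale a block so that its lowest level is $0$. Its positions then lie in a ball of radius $2^{CR'}$, and its internal labels lie in $[0,CR']$. We claim that the sum over all such blocks with $n'\le n$ vertices and type $(a,b')$, without any further constraint, is at most

$$n^{O(1)}\,\frac{2^{CR'(a+b')}}{a!}\Big(\frac n{er^2}\Big)^{(n'+a-b')/2}. \tag{5.4}$$

Rescale time by $\zeta$. The factors $q$ and $\zeta$ in (5.1) cancel, up to a constant per leg. The edges now range over a compact set avoiding the origin. On this set the comparison kernels are equicontinuous and depend continuously on $\rho$, uniformly in the scale of the mollifier.

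For small $\tau$ we can therefore partition the ball into boundedly many cells $\Delta$ with the following properties, where $P$ and $I$ are taken at $\rho_c$.

- A response edge between $\Delta$ and $\Delta'$ is bounded by $\mathsf P(\Delta,\Delta')=\inf_{\Delta-\Delta'}(P+\tau_0I)$.
- A covariance edge is bounded by $\langle\phi_\Delta,\phi_{\Delta'}\rangle$. Here $\phi_\Delta$ is the average over $z\in\Delta$ of $(P*\varrho'+c\tau_0I)(z-\cdot)$, and $\varrho'$ is the rescaled mollifier.

Let $u$ be the cellwise constant formal solution of $u=\xi(\phi_\Delta)+s+g\mathsf Pu^2$. Our sum is at most the expectation of the coefficient of $g^{n'}s^{b'}$ in $(g\int u^2)^a/a!$. This coefficient is a homogeneous polynomial of degree $p=n'+a-b'$ in the variables $\xi(\phi_\Delta)$, with non-negative coefficients.

Let $\xi'$ be the projection of $\xi$ on the span of the $\phi_\Delta$. Suppose that $\|\xi'\|_2=r$, $g=1$ and $s=2^{-CR'}$, and apply Lemma 4.1(a) with $h=\varrho'*|\xi'|$. By Jensen's inequality, the cell averages of its solution dominate the discrete series. By homogeneity, the polynomial is therefore at most $2^{CR'(a+b')}(\|\xi'\|_2/r)^p/a!$ in modulus. Since $\xi'$ has bounded dimension, $\mathbb E\|\xi'\|_2^p\le n^{O(1)}(p/e)^{p/2}$. This proves (5.4).

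*Step 4: the quotient graph.* Contract each block to one vertex, whose level $i$ is the lowest level of the block. Scaling gives this vertex a factor $2^{i\alpha_h}$ for each leg of dimension $\alpha_h$. The sum over its location is $2^{-Di}$ times an integral. Hence (5.3) holds for the quotient graph, with $C^n$ replaced by $C^E2^{CR'E'}$. Here $E$ is the number of half-edges of the quotient, and $E'$ is the number of legs of the blocks.

The rest of Step 1 applies with three changes.

- The first $O(R')$ levels of each block cost a constant.
- Edges inside blocks create only $O(\log n)$ further marginal pairs.
- The marked vertices may now be connected at a level $i'<i_*$. For $i'\le i<i_*$, their component contains two components of the original graph, so that $\dim(A,i)\ge2D-\delta$. We extract $2^{-\deg-3\rho/2}$ at each such level, and obtain $W(z)$ again.

Let $m\le\eta_1n+2$ be the number of vertices outside the blocks, so that $E=3m+E'$. There are at most $n^{O(1)}n^{E/2}/m!$ quotient graphs. Multiplying by (5.4) for each block, we obtain
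$$n^{O(1)}\Big(\frac n{er^2}\Big)^{n/2}C^E\,2^{CR'E'}\,\frac{n^m}{m!}\prod_{\rm blocks}\frac{n^a}{a!}\;W(z).$$
The numbers of vertices and legs of the blocks can be chosen in polynomially many ways. Taking first $\eta_1$ and then $\eta_3$ small, the factors after $(n/er^2)^{n/2}$ are at most $e^{\eta j/2}W(z)$. Since $n=2j+1$, this gives (5.2). ∎

### 5.2 The lower bound

**Proposition 5.2.** *Let $\rho=\rho_c$ and $r^2>2S$. Consider skeletons of type $(1,2)$ with $j$ loops in which every proper vertex set with three legs is a single vertex. Give their edges the kernels $P$ and $P*\check P$. Restrict the vertices to a suitable fixed compact set, and the edges to $|t_e|\ge j^{-3}$. Their total weight is at least $(2j/er^2)^j$, for all large $j$ in an arithmetic progression.*

*Proof.* Apply Lemma 4.1(b) with some $r'\in(\sqrt{2S},r)$. The part of $\int_\Omega u^2$ of degree $p$ in $h$ is a sum over trees with $p$ leaves, each leaf carrying a letter $a$. It exceeds $p^{-2}$ for infinitely many $p$. Fix a large such $p$. The inequality persists if we require $t_e\ge c_p$ on the edges of the trees.

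Some monomial $T\prod_a h_a^{k_a}$ of this part is then at least $p^{-C}$. By the weighted arithmetic-geometric mean inequality,
$$T\ge p^{-C}r'^{-p}\prod_a(k_a/p)^{-k_a/2}.$$

For even $m$, take a balanced binary tree with $m+2$ free inputs. Keep two distant inputs as legs, and feed each of the others with a tree counted by $T$. Place the vertices of height $k$ of the balanced tree in $[T_0-2^{-k},T_0-\frac342^{-k}]\times\{|x|\le1\}$, where $T_0$ lies well after $\Omega$. There are $O(m2^{-k})$ such vertices, so the balanced tree has weight at least $c^m$.

Now pair leaves with equal letters. Since $(P*\check P)(z-z')\ge\sum_a\phi_a(z)\phi_a(z')$, the resulting diagrams have $j=mp/2$ loops and total weight at least
$$c^mT^m\prod_a(mk_a-1)!!\ge(cp^{-C})^m(2j/er'^2)^j .$$
For large $p$, this exceeds the required bound by an exponential factor.

Under this product weight, the pairings are uniform and independent of the positions. Join the three legs to one extra vertex. As $m\to\infty$, the following events hold together with probability bounded below.

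1. The graph has no cycle of length at most $3p+5$. Indeed, the number of such cycles has bounded mean and is asymptotically Poisson, by the factorial moment computation for random pairings [5, §2.4].
2. The $m$ small trees and the covariance edges form a $4$-connected graph. Indeed, some $k_a$ is at least $4$, and a random simple $k$-regular graph with $k\ge3$ is $k$-connected with probability tending to one [5, §7.6].
3. All covariance edges have $|t_e|\ge j^{-3}$, because the positions have bounded densities.

Consider a cut with at most three edges. It splits at most three small trees, and by (2) all the others lie on one side. The other side $A$ has cycle rank $\mathsf c\le3p/2+2$, and at least $|A|+2-2\mathsf c$ legs. Hence $|A|\le3p+5$. By (1), $\mathsf c=0$, and therefore $|A|=1$. ∎

## 6 Resummation

Fix a small $\eta>0$, and let $1\le\nu\le\nu_0$. In this section constants may depend on $\eta$. The symbol $o(1)$ refers to the limit $\delta,\lambda\to0$, uniformly in the other parameters. Put

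$$L(\ell)=\frac{(\ell^\delta-\varepsilon^\delta)_+}\delta,\qquad L=L(1),\qquad w_\nu(\ell)=1-\beta\lambda L(\ell\wedge\nu^{-1/\rho}),\qquad\Lambda=\frac{|\lambda|}{1-\beta L(\operatorname{Re}\lambda)_+}.$$

We assume that $\lambda$ is complex with $\beta L|\lambda|\le1-\eta$. We will show that, at scale $\ell$, the vertex is multiplied by $w^{-1/2}$ and the unit of time by $w^{-1/8}$. Accordingly, let $G^*(z)$ and $H^*(z)$ denote $G^Z_\nu(z)$ and $H^Z_\nu(z)$ with $Z=w_\nu(|z|)^{-1/8}$.

A complex $Z$ costs a constant per edge. Write $P(t,\cdot)$ as a mixture of Gaussians with variances proportional to $t^{2/\rho}$, and take absolute values. With $\mathsf c=\cos(2\arg Z/\rho)$, $q=\mathsf c^{-\alpha}$ and $\zeta=|Z|\mathsf c^{\rho/2}$, this gives

$$|G_\nu^Z|\le q\,e^{-\nu t\operatorname{Re}(1/Z)}G_0^\zeta,\qquad|H_\nu^Z|\le q\,e^{-\nu(|t|-2\varepsilon^\rho)_+\operatorname{Re}(1/Z)}H^\zeta_0 . \tag{6.1}$$

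For the second bound we used $Z\,G_\nu^Z*\check G_\nu^Z=\frac12\int_{|t|}^\infty G_\nu^Z(s,x)\,ds$.

Now $\cos(a\psi)\ge(\cos\psi)^{a^2}$ for $0\le a\le1$ and $|\psi|<\pi/2$. Also $3\alpha/(4\rho)^2\le9/16$. For $Z=w^{-1/8}$ we deduce

$$|\lambda|\,q^3/|w|\le|\lambda|/\operatorname{Re}w\le\Lambda . \tag{6.2}$$

Thus the decrease of the running coupling off the real axis pays for the loss on the edges.

Set $\bar\nu=\nu\wedge\eta^2\varepsilon^{-\rho}$ and $\gamma=\bar\nu\operatorname{Re}w_{\bar\nu}(\infty)^{1/8}$. Then $\gamma\asymp\nu$, and $\gamma$ is non-decreasing in $\nu$. Our majorants are

$$\bar G=\frac{e^{-0.9\gamma|t|}|z|^{-d}}{1+\nu|z|^\rho},\qquad\bar H=\frac{e^{-0.9\gamma|t|}(|z|\vee\varepsilon)^{-2\alpha}}{1+\nu|z|^\rho},\qquad\phi(\ell)=\frac{\ell^\delta(1\wedge\ell/\varepsilon)^{\rho/4}}{(1+\nu\ell^\rho)^{3/2}},$$

$$\bar{\mathcal V}=|\lambda|e^{-1.5\gamma|t|}\phi(|z|)|z|^{-D},\qquad\bar{\mathcal W}=|z|^\rho(1\wedge|z|/\varepsilon)^\rho\,\bar{\mathcal V}.$$

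Note that $|\lambda|\sum_i\phi(2^i)\le C|\lambda|(1+L)\le C$.

### 6.1 The dressed edges

**Lemma 6.1.** *Let $\Sigma$ be even in $x$ and supported in $t\ge0$. Assume that $\int|t\Sigma|+\int|\Pi|\le C$ and*
$$e^{1.4\gamma t}|\Sigma|\le C|\lambda|\big(|z|^{-D-\rho}+\varepsilon^{-2\rho}e^{-t/\varepsilon^\rho}P\big),\qquad e^{1.4\gamma|t|}|\Pi|\le C|\lambda||z|^{-D}(1\wedge|z|/\varepsilon)^{9\rho/4}.$$
*Assume also that*
$$Z(\ell)=1+\int_{t\le\ell^\rho}t\Sigma,\qquad\tilde Z(\ell)=1+\int_{|t|\le\ell^\rho}\Pi$$
*are uniformly close to $w_\nu(\ell)^{-1/8}$. Put $a=\bar\nu/Z(\infty)$. Then the kernels (3.3), with $\mu=\nu$, satisfy*
$$|G-G_\nu^Z|\le\mathcal E(t)P,\qquad|H-(\tilde Z/Z)H^Z_\nu|\le\mathcal E(t)P',$$
*where*
$$\mathcal E(t)=(o(1)+C|\lambda|\nu|t|)\,e^{(C|\lambda|\nu-\operatorname{Re}a)|t|},\qquad P'=\frac{1+\nu|t|}{(|z|\vee\varepsilon)^{2\alpha}(1+\nu|z|^\rho)^2}.$$
*The functions $Z,\tilde Z$ are evaluated at $t^{1/\rho}$ in the first bound, and at $|z|$ in the second.*

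*Proof.* Put $\tilde\Sigma=e^{at}\Sigma$. Then $\tilde G=e^{at}G$ inverts $\partial_t+\mathcal L+m+\int\tilde\Sigma-\tilde\Sigma*$, with $m=\nu-\bar\nu+O(|\lambda|\nu)$. With $\varsigma=\frac d\rho(1-\frac1p)$, we have

$$\int|\tilde\Sigma|\,dt\le C|\lambda||x|^{-D},\qquad\|\tilde\Sigma(t)\|_p\le C|\lambda|t^{-2-\varsigma}. \tag{6.3}$$

These bounds are scale invariant. To estimate $\tilde G$ at time $t$, rescale so that $\min(t,c/(|\lambda|\nu))$ becomes $1$.

For $\operatorname{Re}s\ge1$, the Laplace transform of $\tilde G$ is $\hat G(s)=(\kappa(s)+\mathcal L_s)^{-1}$, where
$$\kappa(s)=m+sZ(|s|^{-1/\rho})+O(|\lambda s|).$$
Here $\mathcal L_s$ is a symmetric jump operator whose kernel is that of $\mathcal L$ times $1+O(\lambda)$. In particular $|\kappa|\ge c|s|$ and $|\arg\kappa|\le3\pi/4$.

For $|\arg r|\le3\pi/8$, the kernel of $e^{-r\mathcal L_s}$ is bounded by $CP(|r|,x)$. To see this, scale to $|r|=1$. Jumps of length at most $1$ have an entire symbol $\psi$, with $\operatorname{Re}(r\psi)\ge c|p|^\rho-C$ in a strip. They give a bounded kernel that decays exponentially. Longer jumps give an exponential series in the convolution algebra of functions that are $O((1+|x|)^{-D})$.

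Integrating along the ray $\arg r=-\frac12\arg\kappa$, we obtain

$$|\hat G(s,x)|\le C\min(|x|^{\rho-d},|s|^{-2}|x|^{-D}). \tag{6.4}$$

By Schwarz's lemma, replacing $\mathcal L_s$ by $\mathcal L$ changes $\hat G$ by $O(\lambda)$ times this bound. Laplace inversion on $\operatorname{Re}s=1$ gives $|\tilde G|\le Ce^t|x|^{-D}$.

For small $x$ we invert $\partial_s^4\hat G$ instead. This is a sum of convolutions of $k+1$ factors $\hat G$ with $k$ factors $\hat M_{l_1},\dots,\hat M_{l_k}$, where $\sum l_i=4$. Here $M_1$ is the Dirac mass plus $t\tilde\Sigma$, and $M_l=t^l\tilde\Sigma$ for $l\ge2$. By (6.3) and (6.4):

- $\|\hat G\|_p\le C|s|^{\varsigma-1}$ for $\varsigma<1$;
- $\hat M_1$ is a bounded measure;
- $\|\hat M_l\|_p\le C|\lambda|$ for $l\ge2$ and $\varsigma<l-1$.

Apply Young's inequality with $\varsigma=(l-1)d/4\rho$ for $\hat M_l$. Share the remaining $kd/4\rho$ equally among the factors $\hat G$. Each term is then $O(|s|^{-5/4})$ in $L^\infty$, and the terms with $k<4$ carry a factor $|\lambda|$. Altogether, $|\tilde G|\le Ce^{2t}P$ for $t\ge1$.

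The function $Z$ varies by $O(\lambda)$ per dyadic scale. So for fixed $s$ and fixed spatial frequency, the symbol of $\hat M_1$ is $Z(1)+o(1)$. Dominated convergence in the two inversion integrals now identifies $\tilde G(1,\cdot)$, up to $o(1)P$ and the effect of the error in $m$. This proves the bound on $G$.

Next, write $G*\check G=\int_0^\infty G(|t|+s)*_xG(s)\,ds$. Insert the bound on $G$ and use the semigroup property of $P$. This gives $G*\check G=G^Z_\nu*\check G^Z_\nu$, up to $\mathcal E$ times the function $P'$ taken at $\varepsilon=0$.

It remains to convolve with $R_\varepsilon+\Pi$. Fix a small $\tau$. The part of $\Pi$ outside the ball of radius $\tau(|z|\wedge\nu^{-1/\rho})$ contributes $O(|\lambda|\log\tau^{-1})e^{-|t|\operatorname{Re}a}P'$. For $|z|\le\varepsilon/\tau$ the same holds for all of $\Pi$, because $9\rho/4>2\alpha$; in this range $\tilde Z=1+o(1)$. For larger $|z|$, the inner part of $\Pi$ has mass $\tilde Z-1+o(1)$ and bounded total variation, and it acts on a nearly constant kernel. Letting $\tau\to0$ slowly completes the proof. ∎

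### 6.2 The running coupling

Call $(\lambda,s)$ *admissible* if $\beta L|\lambda|\le1-\eta$ and

$$|s_j(\nu)|\,e^{\eta j}\Big(\frac{j\Lambda}{eS}\Big)^j\le|\lambda|^{3/2}\nu^{2(j-1)/N}\qquad\text{for all }j\ge2. \tag{6.5}$$

The *spread* of a triple of leg positions is its largest time difference. Put $\mathsf e(\ell)=\tau\exp(C''|\lambda|L(\ell\wedge\nu^{-1/\rho}))$. Call $(G,H,\mathfrak m)$ *regular* if, for all $\nu$ and $\ell$,

$$|G-G^*|\le\mathsf e(|z|)\bar G,\qquad|H-H^*|\le\mathsf e(|z|)\bar H, \tag{6.6}$$

$$|\mathfrak m(\text{size}\le\ell)-w_\nu(\ell)^{-1/2}|\le\mathsf e(\ell),\qquad\int_{\ell<\text{size}\le2\ell}e^{1.5\gamma\,\text{spread}}\,d|\mathfrak m|\le C'|\lambda|\phi(\ell). \tag{6.7}$$

**Proposition 6.2.** *There are $C',C''$ such that the following holds for every sufficiently small $\tau$, and then for sufficiently small $\delta$ and $|\lambda|$. On the admissible set, the system (3.3)–(3.5) has a regular solution, analytic in $\lambda$ and in the weights. It satisfies the assumptions of Lemma 6.1. In particular, $|X|\le C$.*

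*Proof.* Given a regular triple, compute a new one from (3.5), (3.4) and (3.3). We show that it is regular.

*Step 1: localising the insertions.* Fix a reduced skeleton and its labels. As reference point of a vertex, take the position of its external leg if it has one, and of its output otherwise. Call the insertion at $v$ *near* if its size is at most $|\lambda|^{1/2}(2^{i_v}\wedge\nu^{-1/\rho})$, and *far* otherwise. By (6.7), far insertions have weighted total variation $o(1)$.

If both ends of a response edge are near, its kernel equals $\chi_iG^*$ at the reference points, plus an error $O(\mathsf e)\bar G$. The same holds for covariance edges. Expand the product over the edges accordingly. A near vertex that touches no error and no far vertex integrates to $w^{-1/2}+O(\mathsf e)$. Each other near vertex costs a constant, which we charge to a neighbouring error or far vertex. We share the small factor of a far vertex between that vertex and its three edges.

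The integral over the insertions is therefore bounded by a product of vertex factors $|w(2^{i_v})|^{-1/2}+\tau'$ and edge kernels $\chi_i|G^*|+\tau'\bar G$ or $\chi_i|H^*|+\tau'\bar H$. These kernels are supported in $2^{i-2}\le|z|\le2^{i+2}$. The constant $\tau'$ can be made arbitrarily small.

*Step 2: summing the skeletons.* Before applying Proposition 5.1, multiply every edge by
$$e^{0.75\gamma|t_e|}\max(1,\tau_1\nu|z_e|^\rho),$$
and every covariance edge also by $\max(1,\tau_1(\varepsilon/|z_e|)^{2\alpha})$. Here $\tau_1$ is a small constant. Wherever one of these maxima exceeds $1$, the modified kernel is $O(\tau_1)$ times $|z|^{-d}$ or $|z|^{-2\alpha}$. By (6.1) and (6.2), condition (5.1) therefore holds once we take out a factor $e^{\eta/4}\Lambda$ per loop.

The inverses of the inserted factors give the following decay.

- Each time between two legs is crossed by two edges or by the spread of an insertion. This gives $e^{-1.5\gamma\,\text{spread}}$.
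- An edge with label $i^*$ lies on a cycle, so a second edge has label at least $i^*-C\log(2j)$. This gives $j^C(1+\nu2^{\rho i^*})^{-1.8}$. What remains of the edge factors lets us replace each $2^{\delta i_v/2}$ by $(2^{i^*}\wedge\nu^{-1/\rho})^{\delta/2}$.
- There is a covariance edge, which gives $(1\wedge2^{i^*}/\varepsilon)^{2\alpha}$. For type $(2,1)$, every path between the outputs contains one, so $i^*$ may be replaced by $i_*$.

Now sum (5.2) over $i_*$ and $i^*$. The one-loop terms satisfy $|\mathcal V|\le C\bar{\mathcal V}$, $|\mathcal W|\le C\bar{\mathcal W}$, and the second bound of (6.7) with a constant independent of $C'$. This fixes $C'$. By (6.5), all terms with $j\ge2$ together satisfy the same bounds with an extra factor $O(|\lambda|^{1/2})$.

Integrating (3.4) and using Lemma 3.2, we obtain the integral and pointwise bounds assumed in Lemma 6.1.

*Step 3: one loop.* Any bounded number of dyadic scales contributes $O(\lambda)$ to $\mathfrak m$, $Z$ and $\tilde Z$. So do all the scales outside $[\varepsilon,\nu^{-1/\rho}]$. On the remaining scales we may neglect the mollifier and the mass, and freeze $w$.

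Sum the unmollified triangles with edges $G_1^Z,H_1^Z$ over all sizes. The result is
$$2\int(1+|p|^\rho)^{-3}\frac{dp}{(2\pi)^d}=\frac\beta{2\delta}+O(1),$$
for every $Z$. By scaling, massless triangles with size in $(\ell,2\ell]$ therefore contribute $(\frac\beta2+o(1))\ell^\delta\log2$. Hence
$$\mathfrak m(\text{size}\le\ell)=1+\frac{\beta\lambda}2\int\big(w^{-3/2}+O(\mathsf e)\big)\,dL+o(1),$$
where $L$ runs from $0$ to $L(\ell\wedge\nu^{-1/\rho})$.

Up to the same errors, the one-loop parts of $\mathcal V/V$ and $\mathcal W/V$ are the $\nu$-derivatives of $-4\lambda w^{-1}G_\nu^ZH^Z_\nu$ and $-2\lambda w^{-1}(H_\nu^Z)^2$. By Plancherel's formula, for $\varepsilon=0$ both $4tG_0^ZH_0^Z$ and $2(H_0^Z)^2$ have integral $(\frac\beta8Z+o(1))\ell^\delta\log2$ over $\ell<|t|^{1/\rho}\le2\ell$. Hence the new functions $Z$ and $\tilde Z$ are both equal to
$$1+\frac{\beta\lambda}8\int\big(w^{-9/8}+O(\mathsf e)\big)\,dL+o(1).$$

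The main terms are $w^{-1/2}$ and $w^{-1/8}$. The errors are at most $C\mathsf e/C''+o(1)$. For large $C''$, this proves (6.7), and Lemma 6.1 gives (6.6).

*Step 4: iteration.* Start from $G^*$, $H^*$ and the measure with coinciding legs whose size has distribution function $w^{-1/2}$. All iterates are regular and analytic. Each iteration fixes one more Taylor coefficient in $\lambda$, and the admissible set is star-shaped in $\lambda$. Vitali's theorem gives convergence. ∎

### 6.3 Bounds on the coefficients

For real $n>0$ define

$$\mathcal A_n(L)=\max_{x\ge0}e^{-x}\Big(\beta L+\frac xS\Big)^n=\begin{cases}(\beta L)^n&\text{if }n\le S\beta L,\\ (n/eS)^ne^{S\beta L}&\text{if }n\ge S\beta L.\end{cases}$$

The quantity $\mathcal A_n(L)^{1/n}$ is non-decreasing in $n$ and in $L$.

**Corollary 6.3.** *For every $\eta>0$ there is $C$ such that $|X_n(1,\varepsilon)|\le Ce^{3\eta n}\mathcal A_n(L)$, for small $\delta$, all $n\ge1$ and all $\varepsilon^\rho\le B$.*

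*Proof.* Let $X^{(J)}$ correspond to the weights $s_j=1_{j\le J}$, and put $r_J=e^{-2\eta}/(\beta L+J/S)$. For $|\lambda|\le r_J$ we have $\Lambda\le e^{-2\eta}S/J$. If $J\ge J_0(\eta)$, all weights such that

$$|s_j(\nu)|\le e^j\nu^{2(j-1)/N}1_{j\le J} \tag{6.8}$$

are therefore admissible. Schwarz's lemma in the variable $s_J$ gives $|X^{(J)}-X^{(J-1)}|\le Ce^{-J}$ on this disc. By Cauchy's estimate,

$$\big|X^{(J)}_n-X_n^{(J-1)}\big|\le Ce^{2\eta n}e^{-J}(\beta L+J/S)^n . \tag{6.9}$$

Sum over $J_0<J\le n$, and add the bound $|X_n^{(J_0)}|\le Cr_{J_0}^{-n}$. ∎

## 7 Absence of cancellations

**Proposition 7.1.** *Fix $\eta_0>0$. As $\delta\to0$, uniformly in $\theta\le1-\eta_0$ and $0.99N\le n\le N$,*
$$y_n(1,\varepsilon)\ge e^{-o(N)}\mathcal A_n(L).$$

We write $y_n$, up to negligible terms, as a mixture of saddle-point integrals. The upper bounds already proved will force almost all of these integrals to be positive.

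Put
$$\lambda_*=S/n,\qquad b=\beta L\lambda_*,\qquad j_*=(1-b)n,\qquad\mathcal A=\mathcal A_n(L)=e^{-j_*}\lambda_*^{-n}.$$
Since $\sigma<0.98$, the number $b$ stays away from $0$ and $1$.

The *base system* has weights $s_j=1_{j\le j_*/2}$. It is admissible for $|\lambda|\le(1+c)\lambda_*$, for all sufficiently small values of the parameter $\eta$ of Section 6. Its constants therefore depend only on $\eta_0$. It satisfies (6.6) and (6.7) with $\tau=o(1)$.

Let now $\eta\ll\eta_0$. In this section $C$ and $c$ do not depend on $\eta$. We call a term *negligible* if it is $O(e^{-c(\eta)N}\mathcal A)$.

### 7.1 Reduction to one large diagram

Put $\nu_1=e^{\eta N}$ and $\mathcal J=\{j:|j-j_*|\le\eta N\}$. For $j\in\mathcal J$, add the weight $s_j(\nu)=s1_{\nu\le\nu_1}$ to the base system. Let $Y_j(\lambda)=\partial_sy(1)|_{s=0}$, where $y(\mu)=\int\Sigma_\mu$. Put $Y=\sum_{j\in\mathcal J}Y_j$.

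**Lemma 7.2.** *The difference $y_n(1)-[\lambda^n]Y$ is negligible.*

*Proof.* We use the proof of Corollary 6.3, with a parameter much smaller than $\eta^2$. It applies to $X(\mu)$ for every $\mu\le\nu_0$. By (6.9), the increments with $J\notin\mathcal J$ contribute $O(e^{-c\eta^2N}\mathcal A)$.

For $J\in\mathcal J$, introduce three complex weights:

- $s$ for order $J$ and $\nu\le\nu_1$;
- $s'$ for order $J$ and $\nu>\nu_1$;
- $s''$ for the orders strictly between $j_*/2$ and $J$.

By (6.8), $X$ is bounded for $|\lambda|\le r_J$, $|s|\le e^J$, $|s'|\le e^{J+c\eta N}$ and $|s''|\le e^{j_*/2}$. Taylor expansion shows that $X^{(J)}-X^{(J-1)}$ equals $\partial_sX$ at $s=s'=s''=0$, up to $O(e^{-J-c\eta N})$.

Hence $X_n(\mu)$ agrees with the sum of these derivatives, up to $O(e^{-c\eta^2N}\mathcal A)$. By scaling, both quantities are also at most $\mu^{-3/2}e^{o(N)}\mathcal A$. Integrate the smaller of the two bounds over $\mu$. ∎

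Next we remove the mass subtraction from $Y_j$. Let a dot denote the derivative in $s$ at fixed $m=\mu+y$, that is, $\partial_s-(\partial_sy)V\partial_\mu$. It commutes with $\partial_m=V\partial_\mu$. Since $1+VX=V$, we have $\int\dot\Sigma=V\partial_sy$. From (3.3) and (3.4) we obtain

$$Y_j=\frac1{V_1}\int\dot\Sigma_1,\qquad(\dot\Sigma,\dot\Pi)_\mu=\int_\mu^{\nu_1}\Big\{\partial_s(\mathcal V,\mathcal W)+D(\mathcal V,\mathcal W)[\dot G,\dot H]\Big\}\frac{d\nu}{V_\nu}, \tag{7.1}$$

$$\dot G=G*\dot\Sigma*G,\qquad\dot H=G*\dot\Sigma*H+(G*\dot\Sigma*H)^\vee+G*\dot\Pi*\check G . \tag{7.2}$$

In (7.1), $\mathcal V$ and $\mathcal W$ are regarded as functions of $(s,G,H)$, and $D$ is the derivative in $(G,H)$.

No minus sign is left. Iterating (7.1), (7.2) and (3.5) expresses $Y$ as an integral over configurations, against a positive measure. The integrand is a product of powers of $\lambda$ and of factors $1/V_\nu$, $G_\nu(z_e)$ and $H_\nu(z_e)$ of the base system. Each configuration contains exactly one reduced skeleton of order $j\in\mathcal J$, which we call its *core*. Absolute convergence near $\lambda_*$ follows from the proof of Lemma 7.3.

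### 7.2 Decomposition into zero-free terms

We integrate out most insertions of the core, and keep all other data. Define near and far insertions as in Section 6.2, with $\lambda_*$ in place of $|\lambda|$.

Evaluate each core edge using its true endpoint at a far vertex, and the reference point at a near vertex. Call a response edge *bad* if $\chi_iG^*\le\tau_\delta2^{-di}$ there, at $\lambda=\lambda_*$. Call a covariance edge bad if $\chi_iH^*\le\tau_\delta2^{-2\alpha i}$. Here $\tau_\delta\to0$ sufficiently slowly as $\delta\to0$. A near vertex is *free* if none of its edges is bad.

Let $\omega$ denote all data except the insertions at free vertices. Let $\Phi_\omega(\lambda)$ be the integral over these insertions, so that $Y=\int\Phi_\omega\,d\omega$. Let $\mathcal T(\omega)$ be the number of edges of $\omega$ outside the core, plus the sum of $\nu|t_e|$ over all edges of $\omega$.

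Write $\lambda=\lambda_*e^u$, and define $\varphi$ by
$$e^{N\varphi(u)}=(j_*\Lambda/S)^{j_*}|e^{-nu}|.$$
A direct computation gives

$$\varphi(u)=O(u^2)\quad\text{for small real }u,\qquad\varphi(iv)\le-c_1v^2\quad\text{for }|v|\le\pi . \tag{7.3}$$

**Lemma 7.3.** *There are $c,u_0>0$ such that, for $|u|\le u_0$,*
$$\int|\lambda^{-n}\Phi_\omega(\lambda)|\,e^{c\mathcal T(\omega)}\,d\omega\le\mathcal A\,e^{N(C\eta+\varphi(u))}. \tag{7.4}$$

*Proof.* Outside the core, take absolute values. Absorb the factor $e^{c\mathcal T}$ and the powers of $|\lambda|/\lambda_*$ into the kernels. By Lemma 6.1, for small $c$ and $u_0$ the resulting non-negative kernels satisfy (6.6) at $\lambda_*$, with a tolerance depending only on $\eta_0$. By the proof of Proposition 6.2 and by positivity, the sum of all insertions built from these kernels satisfies the second bound of (6.7).

For the core, repeat Steps 1 and 2 of that proof. Free vertices give $|w|^{-1/2}+o(1)$, and far vertices give $o(1)$. Each remaining vertex costs a constant, which we charge to a bad edge. Bad edges remain small after multiplication by the weights of Step 2, so (5.1) still holds. The exponential decay in (6.1) absorbs the factors $e^{c\nu|t_e|}$. Thus the core contributes at most
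$$\Theta=e^{\eta N}(j\Lambda/eS)^j$$
times the majorants for $\mathfrak m$, $\mathcal V$ and $\mathcal W$.

The bounds in the proof of Proposition 6.2 are unaffected if we add $\lambda_*^{1/2}/\Theta$ times this contribution to (3.5). They are also unaffected if we add small multiples of $\bar G$ and $\bar H$ to the kernels. All terms are non-negative, so the terms linear in these additions are bounded by the total. This bounds both terms in the braces of (7.1).

Finally, if $|\dot\Sigma|\le x\bar{\mathcal V}$ and $|\dot\Pi|\le x\bar{\mathcal W}$, then (7.2) gives $|\dot G|\le Cx\bar G/\nu$ and $|\dot H|\le Cx\bar H/\nu$. The majorants $\bar{\mathcal V}$ and $\bar{\mathcal W}$ decrease with $\nu$. So the best such $x$ satisfies
$$x(\mu)\le\int_\mu^{\nu_1}\big(Cx(\nu)/\nu+N\Theta\big)\,d\nu .$$
Gronwall's lemma gives $x(1)\le\nu_1^CN\Theta$. Summing over $j\in\mathcal J$ proves (7.4). ∎

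Fix a small constant $c'$. By Lemma 7.3, for small $\eta$ we may discard all $\omega$ with $\mathcal T(\omega)>N$, and all $\omega$ with $\nu|t_e|>c'N$ for some edge.

**Lemma 7.4.** *For the remaining $\omega$ we have $\Phi_\omega(\lambda_*)>0$. After decreasing $u_0$, we have*
$$e^{-nu}\Phi_\omega(\lambda_*e^u)=\Phi_\omega(\lambda_*)\,e^{Nf_\omega(u)},$$
*where $f_\omega$ is analytic and bounded by $C$ on $|u|\le u_0$, and real for real $u$.*

*Proof.* For $\nu\le\nu_1$ we have $\bar\nu=\nu$. If $\nu|t|\le c'N$, Lemma 6.1 gives $|e^{at}G|\le CP$ for $|u|\le u_0$, and $e^{at}G\ge cP$ at $u=0$. The same holds for $e^{a|t|}H$, with $P'$ in place of $P$. On a smaller disc, the logarithm of each edge therefore varies by at most $C(1+\nu|t_e|)$. The factors $V_\nu$ are close to $w_\nu(\infty)^{-1/2}$.

An edge at a free vertex is not bad. It thus equals $\chi_iG^*$ or $\chi_iH^*$, evaluated as in the definition of bad edges, times a factor $1+\epsilon_e$ with $\sup|\epsilon_e|=o(1)$. The measure at a free vertex has mass $w^{-1/2}+o(1)$ and bounded total variation.

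Normalise these measures and expand $\prod_e(1+\epsilon_e)$. We obtain a gas of vertex-disjoint connected edge sets in a graph of degree at most three. A set of $k$ edges has activity at most $o(1)^k$. By [18], the partition function of such a gas is the exponential of an absolutely convergent series, of size $o(j)$. This series is real for real $u$. ∎

### 7.3 Proof of Proposition 7.1

By Proposition 6.2 and Cauchy's estimate in $s$, the function $|\lambda^{-n}Y|$ is bounded by the right-hand side of (7.4) on the whole circle $|\lambda|=\lambda_*$. Fix a small $v_0$, independent of $\eta$. Let $\pi(d\omega)=e^{j_*}\Phi_\omega(\lambda_*)\,d\omega$, which is a positive measure. By (7.3) and Lemmas 7.2–7.4,

$$y_n(1)=\frac{\mathcal A}{2\pi}\int\pi(d\omega)\int_{-v_0}^{v_0}e^{Nf_\omega(iv)}\,dv+\text{negligible}, \tag{7.5}$$

and $\int|e^{Nf_\omega(u)}|\,d\pi\le e^{N(C\eta+\varphi(u))}$.

Put $h=\eta^{1/7}$. Call $\omega$ *good* if $|f_\omega'(0)|\le Ch$ and $f_\omega''(0)\ge c_1$. By Taylor's formula and (7.3), $\omega$ is good whenever $\operatorname{Re}f_\omega\le\varphi+h^3$ at the three points $h$, $-h$ and $ih$. Markov's inequality therefore gives

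$$\pi(\text{not good})\le e^{-h^3N/2}. \tag{7.6}$$

The terms that are not good are negligible in (7.5). For $|v|\le ch^3$ this follows from (7.6). For larger $|v|$ it follows from (7.3), because $h^6\gg\eta$.

For good $\omega$, the function $f_\omega$ has a non-degenerate real critical point of size $O(|f'_\omega(0)|)$. Move the contour through this point. Since $h\ll v_0$, Laplace's method gives

$$\int_{-v_0}^{v_0}e^{Nf_\omega(iv)}\,dv\ge cN^{-1/2}e^{-CNf_\omega'(0)^2}>0 . \tag{7.7}$$

It remains to find enough mass on which $f'_\omega(0)$ is very small. Take any $\eta'\ll\eta$. The terms $\omega$ for the parameter $\eta'$ are among those for $\eta$. We claim that their total $\pi$-mass is at least $e^{-\eta'N}$.

In (7.1), keep only the term $\partial_s\mathcal V$ with $\nu\in[1,2]$ and with the core outermost. Take $j=j_*+O(1)$, and use the cores of Proposition 5.2, which are reduced for all labels. Shrink them by the factor $1/N$, and dilate time by $(1-b)^{-1/8}$. Keep only insertions of size at most $N^{-C}$.

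On scales between $N^{-C}$ and $1$ we have $\ell^\delta=1+o(1)$ and $w=1-b+o(1)$, while $\varepsilon$ is exponentially small in $N$. By Lemma 6.1, each edge is at least $1-o(1)$ times the rescaled critical kernel. Each vertex has mass $(1-b)^{-1/2}+o(1)$. Since $\lambda_*/(1-b)=S/j_*$, these configurations have weight at least $e^{-j_*-o(N)}(2S/r^2)^j$. All other retained configurations have non-negative weight at $\lambda_*$, and the discarded ones are controlled by (7.4). Taking $r^2$ close to $2S$ proves the claim.

By (7.6) with $\eta'$ in place of $\eta$, at least half of this mass is good and satisfies $|f_\omega'(0)|\le C\eta'^{1/7}$. Now (7.5) and (7.7) give
$$y_n(1)\ge\mathcal A\big(e^{-C\eta'^{2/7}N}-Ce^{-c(\eta)N}\big).$$
Since $\eta'$ is arbitrary, the proposition follows. ∎

## 8 Asymptotics

We now prove Theorem 2.1. Substitute $\vartheta=\theta\mu^{2/N}$, and use (3.1), Corollary 6.3 and Lemma 3.2. For $k\in\{1,2\}$, $n\le kN/2$ and any fixed $\eta'>0$, we obtain

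$$\int_1^\infty\mu^{k-1}|X_n|\,d\mu\le Ce^{\eta'n}\theta^{n-kN/2}\Big[\mathcal A_n(0)+N\int_\theta^1\vartheta^{kN/2-n}\mathcal A_n\Big(\frac{1-\vartheta}\delta\Big)\frac{d\vartheta}\vartheta\Big]. \tag{8.1}$$

The cases $k=1$ and $k=2$ bound the $n$-th terms of the two sums in (3.2). Since $\frac12<\sigma<1$, we have

$$\mathcal A_{N/2}(1/\delta)^{2/N}=\frac\beta\delta,\qquad\mathcal A_N\Big(\frac{1-\theta}\delta\Big)^{1/N}=(1+o(1))\frac{e^{-\sigma\theta}}{\theta_c}. \tag{8.2}$$

### 8.1 Below the threshold

For $n\le N/4$, put $\vartheta=e^{-x/N}$ and use $\mathcal A_n(L)\le(\beta L+n/S)^n$. This bounds the bracket in (8.1) by $(Cn)^n$. If $\theta=O(\delta)$ and $c$ is small, the terms with $2\le n\le cN$ therefore sum to $O(\theta^{2-kN/2})$.

For $n>cN$ we use (8.2) and the monotonicity of $\mathcal A_n^{1/n}$. Assume the hypothesis of (a) if $k=2$, and the first hypothesis of (c) if $k=1$. Then the $n$-th term is at most
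$$CN\log(1/\theta)\,\theta^{2-kN/2}\,\delta^{-2}(1-\eta/2)^{n-2}.$$
These terms also sum to $O(\theta^{2-kN/2})$.

The terms with $n=1$ are $\bar A_0\theta^{1-N/2}$ and $A_0\theta^{1-N}$, up to a relative error $O(\varepsilon^{\rho/2})=O(\theta)$. This proves the first part of (c). Since $\theta_c<\delta/\beta$, we also have $C_1^2=O(\theta^{2-N})$ in regime (a), and (a) follows.

### 8.2 Above the threshold

The second part of (c) follows directly from (8.1) and (8.2).

Let $\theta\ge\theta_c$, $L=(1-\theta)/\delta$ and $\mathcal A=\mathcal A_N(L)$. The $n$-th term of the second sum in (3.2) is at most

$$e^{o(N)}\mathcal A\,(\theta\mathcal A^{1/N})^{n-N}. \tag{8.3}$$

The function $\theta e^{-\sigma\theta}$ increases on $[0,1]$. Hence $\theta\mathcal A^{1/N}\ge1-o(1)$, and $\theta\mathcal A^{1/N}\ge1+\eta/2$ if $\theta\ge(1+\eta)\theta_c$. In the same way,
$$C_1^2\le e^{o(N)}\max\big(\theta^{-N},\mathcal A_{N/2}(L)^2\big).$$
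Now $\mathcal A_{N/2}(L)^2=\max_xe^{-2x}(\beta L+x/S)^N$. This is at most $e^{-cN}\mathcal A$, because the maximum defining $\mathcal A$ is attained at $x=N-S\beta L\ge cN$. Thus $|C_0|\le e^{o(N)}\mathcal A$, which is the upper bound in (b).

Finally, let $(1+\eta)\theta_c\le\theta\le1-\eta$. The following contributions to (3.2) are $O(e^{-cN}\mathcal A)$:

- the term $C_1^2/4$, by the preceding estimate;
- the terms with $n<0.99N$, by (8.3);
- for the other $n$, the part of $\int y_n\,d\mu$ where $\vartheta>1-\eta/2$, by (8.1) and (8.2).

On what remains, $y_n(\mu)$ is positive, by (3.1) and Proposition 7.1. The same proposition shows that the part with $n=\lfloor N\rfloor$ and $\mu\in[1,2]$ is at least $e^{-o(N)}\mathcal A$. Hence $-C_0\ge e^{-o(N)}\mathcal A$. Together with (8.2), this completes the proof of Theorem 2.1. ∎
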